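\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}

\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\AA{\mathbb{A}}
\def\Gm{\mathbb{G}_m}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cK{\mathcal{K}}
\def\cU{\mathcal{U}}
\def\cY{\mathcal{Y}}
\def\fM{\mathfrak{M}}
\def\fN{\mathfrak{N}}
\def\fS{\mathfrak{S}}
\def\fU{\mathfrak{U}}
\def\fZ{\mathfrak{Z}}
\def\fg{\mathfrak{g}}
\def\fa{\mathfrak{a}}
\def\fn{\mathfrak{n}}
\def\fp{\mathfrak{p}}
\def\oM{\overline{M}}
\def\Ga{\Gamma}
\def\Si{\Sigma}
\def\ep{\epsilon}
\def\Aut{\mathrm{Aut}}
\def\ev{\mathrm{ev}}
\def\st{\mathrm{st}}
\def\val{\mathrm{val}}
\def\vir{\mathrm{vir}}
\def\Sym{\mathrm{Sym}}
\def\Hom{\mathrm{Hom}}
\def\pf{\noindent{\it Proof:} }
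\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{Enumeration of Genus-Two and Hyperelliptic Curves\\
in Hermitian Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We count genus-two curves with a fixed complex structure, in any degree, in every
Hermitian symmetric space of compact type. The answer is a finite sum of computable
genus-zero Gromov--Witten invariants. The same formula holds for hyperelliptic curves
of every genus and when the complex structure varies.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and Results}

Fix a compact Riemann surface $\Si$ of genus $g\ge2$ with a hyperelliptic
involution~$\iota$. In genus two, every $\Si$ has one.
Let $X$ be a Hermitian symmetric space of compact type and of complex dimension~$n$.
Thus, $X$ is a product of Grassmannians, smooth quadrics, Lagrangian Grassmannians,
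maximal orthogonal Grassmannians, and copies of $E_6/P_1$ and $E_7/P_7$.
Let $G$ be the simply connected cover of $\Aut^0(X)$.
For $\beta\in H_2(X;\ZZ)$ and a tuple $\mu=(\mu_1,\ldots,\mu_N)$ of subvarieties
of~$X$, put
$$\delta_\beta=c_1(X)\cdot\beta-n(g-1),\qquad
|\mu|=\sum_{l=1}^N(\mathrm{codim}\,\mu_l-1).$$
We always take $\mu$ in general position, i.e.~we replace each $\mu_l$ by a general
$G$-translate. The set to be counted is
$$\cH_{\Si,\beta}(\mu)=\big\{(y_1,\ldots,y_N;u):\
u\!:\Si\to X,\ u_*[\Si]=\beta,\ u\ne u\circ\iota,\ y_l\in\Si,\ u(y_l)\in\mu_l\big\},$$
with $u$ holomorphic. We call $u$ {\it separating} if $(u(x),u(\iota x))$ lies in the
open $G$-orbit of $X\times X$ for general $x\in\Si$.
Let $\cH^\circ_{\Si,\beta}(\mu)$ be the subset defined by this condition.
If $X=\PP^n$, the two sets coincide. If also $g=2$ and $|\mu|=\delta_\beta$,
they consist exactly of the simple maps through~$\mu$.

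Counts with a fixed complex structure were obtained in genus one by
Pandharipande~\cite{P} for $\PP^2$ and by Ionel~\cite{I} for~$\PP^n$.
Genus-two plane curves were studied by Katz, Qin, and Ruan~\cite{KQR}.
Zinger~\cite{Z1} determined the genus-two numbers of $\PP^2$ and $\PP^3$ by comparing
them with the symplectic invariants of~\cite{RT}, and expressed the hope that
positive-genus counts could be computed in any homogeneous K\"ahler manifold.
His method was later applied to genus-three plane curves~\cite{Z2} and to genus-two
curves on del Pezzo surfaces~\cite{BMT}.
With varying complex structure, elliptic curves in $\PP^n$ were counted by
Vakil~\cite{V}, and hyperelliptic curves in $\PP^2$ and $\PP^1\times\PP^1$ by
Graber~\cite{Gr} and Pontoni~\cite{Po}; see also~\cite{Wi}.
Battistella and Carocci~\cite{BC} desingularized the main component of the space of
genus-two stable maps to~$\PP^n$.

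In this paper we solve the genus-two problem for all Hermitian symmetric spaces.
In Subsection~\ref{types_sec} we sort the maps of class $\beta$ into finitely many
{\it types}~$\tau$. A type records a $G$-orbit in $X\times X$, a curve class, and
some contact orders. It is {\it open} if its orbit is open.
The maps from $\Si$ of type $\tau$ form a family of an explicit
dimension~$\delta(\tau)$.

\begin{thm}\label{fixed_thm}
Let $X$, $\Si$, and $\beta$ be arbitrary as above, and suppose $|\mu|=\delta_\beta$.
\begin{enumerate}
\item[(1)] The set $\cH^\circ_{\Si,\beta}(\mu)$ is finite, and
$\frac12|\cH^\circ_{\Si,\beta}(\mu)|=\sum_{\tau\ \mathrm{open}}n_\tau(\mathrm{pt},\mu)$.
\item[(2)] Whenever $\cH_{\Si,\beta}(\mu)$ is finite,
$\frac12|\cH_{\Si,\beta}(\mu)|=\sum_\tau n_\tau(\mathrm{pt},\mu)$.
\item[(3)] The two sets coincide if the degree of $\beta$ on every irreducible factor
of $X$ is sufficiently large in terms of $X$ and~$\Si$.
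\end{enumerate}
The sums run over the types of class $\beta$ with $\delta(\tau)=\delta_\beta$.
Each $n_\tau(\mathrm{pt},\mu)$ is given by formula~\eqref{final_e}. It is a finite
combination of genus-zero descendant invariants of smooth projective varieties from
a finite list that depends only on~$X$. It is computable and does not depend on the
complex structure of~$\Si$.
\end{thm}

For $g=2$ and $X=\PP^2,\PP^3$, these are the numbers of~\cite{Z1}.
Types that are not open do occur. For example, a smooth genus-two quintic on the
quadric threefold lies in a hyperplane section, and its conjugate points are joined
by lines of the quadric.

The complex structure need not be fixed. Call a closed subvariety
$Z\subset\oM_{0,2g+2}$ {\it admissible} if it meets every boundary stratum properly.
Interior points and $\oM_{0,2g+2}$ itself are admissible.
Let $\cH_{Z,\beta}(\mu)$ be the set of isomorphism classes of pairs consisting of
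a hyperelliptic curve $\Si$, with ordered branch points defining a point of~$Z$,
and an element of $\cH_{\Si,\beta}(\mu)$.
Define $\cH^\circ_{Z,\beta}(\mu)$ in the same way.

\begin{thm}\label{moving_thm}
If $Z$ is admissible and $|\mu|=\delta_\beta+\dim Z$, then $\cH^\circ_{Z,\beta}(\mu)$
is finite, and
$$|\cH^\circ_{Z,\beta}(\mu)|=\sum_{\tau\ \mathrm{open}}n_\tau(Z,\mu).$$
If $\cH_{Z,\beta}(\mu)$ is finite, its cardinality is $\sum_\tau n_\tau(Z,\mu)$.
The sums run over the same types as in Theorem~\ref{fixed_thm}, and $n_\tau(Z,\mu)$
is given by~\eqref{final_e}.
\end{thm}

For example, take $g=2$, $Z=\oM_{0,6}$, and $X=\PP^n$. Dividing by $6!$ gives the
number of genus-two curves of any degree in any $\PP^n$ that meet the constraints,
with no condition on the complex structure.

We do not reach all homogeneous spaces, as hoped for in~\cite{Z1}.
The proof needs $X\times X$ to be spherical, which fails for general flag manifolds.
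It says nothing about non-hyperelliptic curves.
The coefficients in~\eqref{final_e} are given by a finite recursion rather than in
closed form, and we have not tabulated numerical values.

\subsection{Summary}

A map $u\!:\Si\to X$ is essentially the same as the rational curve
$x\mapsto\{u(x),u(\iota x)\}$ in $\Sym^2X$. This is the starting point of~\cite{Gr},
where the Hilbert scheme of two points is used and the excess contributions are
determined directly.
We replace each orbit closure in $\Sym^2X$ by a model $W$ whose logarithmic tangent
bundle is globally generated. Rational curves in $W$ are then unobstructed relative
to the boundary, as in the work of Chen and Zhu~\cite{CZ} on wonderful
compactifications. All excess is therefore pulled back from a stack of genus-zero
curves with line bundles and sections, which does not involve~$X$.
Section~\ref{geom_sec} uses this to write each count as an integral over the closure
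of a space of irreducible rational curves.

Section~\ref{int_sec} expresses the class of this closure through ordinary virtual
classes. The general principle that logarithmic invariants are determined by the
absolute invariants of the strata is due to Battistella, Nabijou, and Ranganathan
in genus zero \cite[Theorem~6.1]{BNR} and to Maulik and Ranganathan in all
genera~\cite{MR}. We give a direct proof of the cycle formula that we need, along
with a recursion for its coefficients.
Section~\ref{comp_sec} contains the final formula and its evaluation.
Part~(3) of Theorem~\ref{fixed_thm} is proved in the appendix.

\subsection{Notation}

We work over $\mathbb{C}$. Chow groups and cohomology have rational coefficients,
and Chow groups of quotient stacks are those of~\cite{EG}.
The Lie algebra of $G$ is~$\fg$. The quotient map by $\iota$ is $\pi\!:\Si\to\PP^1$,
and $\varpi$ denotes a universal curve.
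The map $\st$ to $\oM_{0,2g+2}$ keeps the first $2g+2$ marked points and stabilizes.
The valence $\val(v)$ of a vertex of a dual tree counts edges and marked points.

We use Kleiman's theorem~\cite{Kl} in the following form.
Given a morphism from a variety to~$X^N$, the preimage of
$\mu_1\times\ldots\times\mu_N$ is empty or generically reduced of pure
codimension $|\mu|+N$.

\section{Geometry}\label{geom_sec}

\subsection{Log Homogeneous Models}

A normal $G$-variety is {\it spherical} if a Borel subgroup has an open orbit in it.
We need three facts.
\begin{enumerate}
\item[(S1)] The variety $X\times X$ is spherical \cite{L}.
\item[(S2)] A spherical variety has finitely many $G$-orbits, and each of them is
spherical \cite[\S25]{Ti}.
\item[(S3)] Every projective spherical variety is the image of an equivariant
birational morphism from a smooth projective toroidal variety~$W$.
The complement of the open orbit in $W$ is a simple normal crossings divisor
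$D=D_1+\ldots+D_r$, and $\fg$ generates $TW(-\log D)$.
Every nonempty intersection $W_I=\bigcap_{i\in I}D_i$ is a smooth spherical variety.
See \cite{BB}, \cite{Br3}, and \cite[\S29]{Ti}.
\end{enumerate}

Let $O\subset X\times X$ be an orbit, other than the diagonal, that is preserved by
the exchange of the factors. By (S1) and~(S2), $O/\ZZ_2$ is a spherical homogeneous
space. Apply (S3) to the normalization of its closure in $\Sym^2X$.
We obtain, and fix once and for all, a morphism
$$\rho\!:W=W_O\longrightarrow\Sym^2X$$
and an ample class $H$ on~$W$. We put $W_\emptyset=W$.
The varieties $W_I$, for all $O$ and~$I$, form the list in Theorem~\ref{fixed_thm}.

Let $q\!:Y\to W$ be the normalization of $W$ in the function field of~$O$.
Since $W$ is smooth, the double cover $q$ is flat. Its branch divisor is a sum of
some of the~$D_i$. Since $Y$ is normal and $X\times X\to\Sym^2X$ is finite, the
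inclusion of $O$ extends to a morphism $Y\to X\times X$.
Let $p\!:Y\to X$ be its first component. For $\gamma\in A^*(X)$, put
$$\hat\gamma=q_*p^*\gamma\in A^*(W).$$

\subsection{Types of Maps}\label{types_sec}

Suppose $u\!:\Si\to X$ and $u\ne u\circ\iota$. The pair $(u(x),u(\iota x))$ lies in
a single orbit $O$ for general~$x$, and this orbit is preserved by the exchange.
Thus, $u$ induces a map $h\!:\PP^1\to W_O$ that meets $W_O-D$.
Each point of $h^{-1}(D)$ has a {\it contact vector} $c\in\ZZ_{\ge0}^r-\{0\}$,
whose entries are the multiplicities of the divisors $h^*D_i$ there.
We call $c$ {\it odd} or {\it even} according to the parity of the sum of the entries
that correspond to the branch divisor of~$q$.

The curve $\Si$ is the normalization of $\PP^1\times_WY$. Hence the points of odd
contact are exactly the branch points of~$\pi$. Conversely, a map $h$ with this
property arises from exactly two maps, $u$ and $u\circ\iota$.

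Order the branch points. The {\it type} of $u$ is
$$\tau=\big(O,\,b;\ c_1,\ldots,c_{2g+2};\ \{c_{2g+3},\ldots,c_{2g+2+m}\}\big),$$
where $b=h_*[\PP^1]$, the first $2g+2$ vectors are the odd contact vectors, and the
remaining $m$ are the unordered even ones. These data satisfy
\begin{equation}\label{type_e}
\sum_jc_{ji}=D_i\cdot b,\qquad
\hat\gamma\cdot b=\gamma\cdot\beta\quad\forall\,\gamma\in A^1(X).
\end{equation}
Let $\Aut\,\tau$ be the group of permutations of the even contact points that preserve
their vectors. Put
\begin{equation}\label{delta_e}
\delta(\tau)=-(K_W+D)\cdot b+\dim W+m.
\end{equation}

If $\gamma$ is ample, $\hat\gamma$ is the pullback of an ample class on $\Sym^2X$.
The map $\rho$ is an isomorphism over $O/\ZZ_2$. So for some $a$, which we fix, the
class $a\hat\gamma-H$ has no base points in $W-D$. It follows that
$H\cdot b\le a\,\gamma\cdot\beta$.
By a {\it type of class} $\beta$ we mean any tuple $\tau$ as above that
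satisfies~\eqref{type_e} and this inequality, with $b$ effective.
There are finitely many.

\subsection{Structure Theorem}\label{str_sec}

Fix $\tau$ and $N$. Let $k=2g+2+m+N$, and put $c_j=0$ for the last $N$ indices.
Let $M_\tau\subset\oM_{0,k}(W,b)$ be the locus of maps $h$ with smooth domain such
that $h^*D_i=\sum_jc_{ji}x_j$ for all~$i$. Denote its closure by~$\oM_\tau$.
Every stable map in $\oM_{0,k}(W,b)$ carries the line bundles
\begin{equation}\label{L_e}
L_i=h^*\cO(D_i)\Big(-\sum_jc_{ji}x_j\Big)
\end{equation}
of total degree zero. Let $\kappa$ be an upper bound for all the numbers $h^1(L_i)$.

We now define the local model. Consider nodal genus-zero curves with $k$ marked
points, each irreducible component $v$ of which carries a weight $w_v\in\ZZ_{\ge0}$
and a degree $d_v\in\ZZ^r$. We require that $\sum w_v=H\cdot b$, that $\sum d_v=0$,
and that the components of weight zero be stable. Labels add when a node is smoothed.
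The degrees determine line bundles $L_1,\ldots,L_r$, which we trivialize at~$x_1$.
Let $\fM$ be the stack of such labelled curves with $h^1(L_i)\le\kappa$ for all~$i$.

The stack $\fM$ is \'etale over the stack of prestable curves, so it is smooth with
normal crossings boundary. It is of finite type: stability bounds the number of
components, and $d_{v,i}\ge-\kappa-1$ bounds the degrees.
The weights give a relatively ample line bundle on the universal curve, so $\fM$ is
a quotient stack. We root every dual tree at the component containing~$x_1$.

Let $\fS$ be the stack of curves in $\fM$ with sections $s_i\in H^0(L_i)$, modulo
the torus $\Gm^r$ that rescales the trivializations.
Let $\fN^\circ\cong M_{0,k}$ be the open substack of $\fS$ on which the curve is
smooth and all $s_i$ are nonzero. Denote its closure by~$\fN$.

For an edge $e$ of a dual tree, let $a_e\in\ZZ^r$ be the total degree on the side
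of $e$ away from the root. We define functions of the edge lengths $\ell_e\ge0$ by
\begin{equation}\label{phi_e}
\phi_i(\ell)=\min_v\Big(-\sum_{e\le v}a_{e,i}\,\ell_e\Big),
\end{equation}
where $e\le v$ means that $e$ lies on the path from the root to~$v$.

\begin{lmm}\label{main_lmm}
(1) There are a toroidal blowup $\nu\!:\widetilde\fM\to\fM$ and line bundles
$\Lambda_i$ on $\widetilde\fM$ such that $[\bigoplus_i\Lambda_i/\Gm^r]$ is a closed
substack of $\fS\times_\fM\widetilde\fM$, linear in the fibers, and maps birationally
onto~$\fN$. The class $c_1(\Lambda_i)$ is the divisor class defined by the piecewise
linear function~$\phi_i$.

\noindent
(2) If $Z$ is admissible, its preimage in $\fN-\fN^\circ$ has codimension greater
than $\mathrm{codim}\,Z$ in~$\fN$.
\end{lmm}

\pf (1) Work in a chart of $\fM$ in which the node $e$ has smoothing
parameter~$\zeta_e$. Let $C^e$ be the divisor in the universal curve formed by the
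side of $e$ away from the root over $\{\zeta_e=0\}$. Comparing degrees gives
$L_i\cong\cO(-\sum_ea_{e,i}C^e)$.

Let $\sigma_i$ be the meromorphic section of $L_i$ that equals $1$ at~$x_1$.
Near a smooth point of the component~$v$, it is a unit times the monomial
$\prod_{e\le v}\zeta_e^{-a_{e,i}}$. These monomials generate a fractional ideal $J_i$
that does not depend on the chart. Let $\widetilde\fM$ be the normalized blowup of
$J_1\cdots J_r$.

On $\widetilde\fM$, the ideal $J_i$ is locally generated by one of the monomials, say
$\chi_i$, and the divisor of $\chi_i$ corresponds to~$\phi_i$.
The section $\sigma_i/\chi_i$ is regular away from the nodes, and hence everywhere,
because the total space of the curve is normal. It is not identically zero on any
fiber. So it spans a line bundle $\Lambda_i\cong\cO(\mathrm{div}\,\chi_i)$ of sections.
Over smooth curves, $\Lambda_i$ consists of all sections. This proves~(1).

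(2) Stratify $\bigoplus\Lambda_i$ by the toric strata of $\widetilde\fM$ and by the
vanishing of the $r$ fiber coordinates. Every stratum is smooth over a stratum
of~$\fM$, and hence over a stratum of $\oM_{0,2g+2}$.
Thus, in each stratum the preimage of $Z$ is empty or has codimension
$\mathrm{codim}\,Z$. Every stratum other than the one over $\fN^\circ$ has positive
codimension. \qed

Let $\cK_\tau\subset\oM_{0,k}(W,b)$ be the closed substack on which the pullback of
the canonical section of $\cO(D_i)$ vanishes on $\sum_jc_{ji}x_j$ for each~$i$.
These pullbacks are then sections of the bundles~\eqref{L_e}.
Taking the $H$-degrees as weights, we obtain a morphism $\Phi\!:\cK_\tau\to\fS$.

\begin{thm}\label{str_thm}
The morphism $\Phi$ is smooth of relative dimension $\delta(\tau)-m$. Furthermore,
$M_\tau=\Phi^{-1}(\fN^\circ)$ and $\oM_\tau=\Phi^{-1}(\fN)$.
\end{thm}

\pf The divisors $D_i$ define a smooth morphism $W\to[\AA^r/\Gm^r]$ with relative
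tangent bundle $TW(-\log D)$. The map $\Phi$ is a base change of the induced map
between the stacks of genus-zero maps, restricted to the stable locus.
Its obstructions at $h\!:C\to W$ lie in $H^1(C;h^*TW(-\log D))$.
This group is a quotient of $H^1(C;\cO)\otimes\fg=0$ by~(S3).
Thus, $\Phi$ is smooth, and Riemann--Roch gives its relative dimension.
The first equality is the definition of~$M_\tau$. The second holds because smooth
pullback commutes with closure. \qed

\subsection{Counting Maps of One Type}

For admissible $Z$ and $|\mu|=\delta(\tau)+\dim Z$, define
\begin{equation}\label{ntau_e}
n_\tau(Z,\mu)=\frac1{|\Aut\,\tau|}\int_{[\oM_\tau]}
\st^*[Z]\prod_{l=1}^N\ev_{k-N+l}^*\hat\mu_l.
\end{equation}

\begin{prp}\label{count_prp}
Let $Z$ be admissible. The set of elements of $\cH_{Z,\beta}(\mu)$ of type $\tau$ is
empty if $|\mu|>\delta(\tau)+\dim Z$, and it is empty or infinite if
$|\mu|<\delta(\tau)+\dim Z$. In the case of equality, it has exactly $n_\tau(Z,\mu)$
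elements.
\end{prp}

\pf (1) Let $M_\tau(Z)$ and $\oM_\tau(Z)$ be the preimages of~$Z$.
By Theorem~\ref{str_thm}, $M_\tau$ is smooth over $M_{0,k}$. So $M_\tau(Z)$ is reduced
of pure dimension $\delta(\tau)+\dim Z+N$, if nonempty.
By Theorem~\ref{str_thm} and Lemma~\ref{main_lmm}(2), its complement in $\oM_\tau(Z)$
has smaller dimension. Hence the closure of $M_\tau(Z)$ represents
$\st^*[Z]\cap[\oM_\tau]$.

(2) Take the space $M_\tau(Z)$ with $N=0$ and pull $q$ back to its universal curve.
This gives a flat family of double covers of~$\PP^1$, with a map to~$X$.
Let $\cY$ be its $N$-fold fiber product. It has pure dimension
$\delta(\tau)+\dim Z+N$ and an evaluation map to~$X^N$.
Let $\cY^\circ\subset\cY$ be the dense open subset where the $N$ points lie over
distinct points of $\PP^1-h^{-1}(D)$.

An element of type~$\tau$ has $|\Aut\,\tau|$ orderings of its even contact points
compatible with the~$c_j$. Each ordering determines a point of $\cY$ over
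$\mu_1\times\ldots\times\mu_N$. By Subsection~\ref{types_sec}, this correspondence is
onto the preimage of $\mu_1\times\ldots\times\mu_N$, has finite fibers, and is
bijective over~$\cY^\circ$. Kleiman's theorem now gives the first two claims.
In the case of equality, it shows that the preimage is a finite reduced subset
of~$\cY^\circ$.

(3) The variety $\cY^\circ$ is the pullback to $M_\tau(Z)$ of $q^N\!:Y^N\to W^N$ by
evaluation at the last $N$ points. Compactify it by the same pullback to the closure
of~$M_\tau(Z)$. The evaluation map to $X^N$ extends. The boundary has smaller
dimension, so it misses $\mu_1\times\ldots\times\mu_N$.
The number of points is therefore the integral of $\prod_lp^*[\mu_l]$ over the
compactification. Pushing forward by the flat map $q^N$ and using~(1), we
obtain~\eqref{ntau_e}. \qed

\section{Intersection Theory}\label{int_sec}

In this section we compute $[\fN]\in A_*(\fS)$. The variety $W$ plays no role.

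\subsection{A Stratification of $\fM$}

For a labelled rooted tree, define $\ep_v\in\ZZ^r$, starting from the leaves, by
$$\ep_{v,i}=d_{v,i}-\#\{\text{children }v'\text{ of }v:\ \ep_{v',i}<0\}.$$
Consider the subcurve formed by $v$ and its descendants. By induction, the sections
of $L_i$ on it restrict onto the space of sections on the component $v$ that vanish
at the nodes of the children with $\ep_{v',i}<0$.
In particular, one of them is nonzero at a given smooth point of $v$ if and only if
$\ep_{v,i}\ge0$. The same induction gives
\begin{equation}\label{h0_e}
h^0(L_i)=\sum_v\max(\ep_{v,i},0)+
\begin{cases}1,&\text{if }\ep_{\mathrm{root},i}\ge0;\\0,&\text{otherwise}.\end{cases}
\end{equation}

Call a non-root vertex {\it idle} if $w_v=0$ and $\ep_v=0$, and call a tree
{\it reduced} if it has no idle vertices. Merging an idle vertex into its parent
does not change $(w,\ep)$ at the parent or at any other vertex.
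Merging all idle vertices produces the {\it reduction} of the tree.
For reduced~$\Ga$, let $\fZ_\Ga\subset\fM$ be the locus of curves whose dual tree has
reduction~$\Ga$. By~\eqref{h0_e}, each $h^0(L_i)$ is constant on~$\fZ_\Ga$.

For any labelled tree $\Ga$ occurring in~$\fM$, let $\fM_\Ga$ be the stack of curves
in $\fM$ together with a contraction of the dual tree onto~$\Ga$.
Let $j_\Ga\!:\fM_\Ga\to\fM$ be the gluing map; it is finite and unramified.
For reduced~$\Ga$, put
$$\fM^\circ_\Ga=j_\Ga^{-1}(\fZ_\Ga),\qquad
R_\Ga=\bigotimes_vA^*\big(\oM_{0,\val(v)}\big)\otimes\QQ[\psi_v:w_v>0].$$
Here $\oM_{0,1}$ and $\oM_{0,2}$ are understood to be points.
The class $\psi_v$ is the cotangent class at the special point of $v$ that leads to
the root, or at $x_1$ if $v$ is the root.
Stabilization at each vertex gives a homomorphism $R_\Ga\to A^*(\fM_\Ga)$.

\begin{lmm}\label{strat_lmm}
The reduced trees can be totally ordered so that the following hold.
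\begin{enumerate}
\item[(1)] The union $\fU_\Ga=\bigcup_{\Ga'\le\Ga}\fZ_{\Ga'}$ is open in $\fM$, and
$\fZ_\Ga$ is closed in~$\fU_\Ga$.
\item[(2)] We have $j_\Ga^{-1}(\fU_\Ga)=\fM^\circ_\Ga$ and
$\fZ_\Ga=[\fM_\Ga^\circ/\Aut\,\Ga]$. The map $R_\Ga\to A^*(\fM^\circ_\Ga)$ is an
isomorphism.
\item[(3)] Every $\xi\in A^*(\fM)$ has a unique expression
$$\xi=\sum_{\Ga\ \mathrm{reduced}}\frac1{|\Aut\,\Ga|}\,j_{\Ga*}\langle\xi\rangle_\Ga,
\qquad\langle\xi\rangle_\Ga\in R_\Ga^{\Aut\,\Ga}.$$
The same holds on each $\fU_\Ga$, with the sum restricted to the trees up to~$\Ga$.
\end{enumerate}
\end{lmm}

\pf (1) Let $t_v$ be the number of marked points plus twice the weight carried by
$v$ and its descendants. By stability, $t_v\ge1$, and $t_v$ strictly increases toward
the root. Let $\Psi_t$ be the number of non-root vertices that are not idle and have
$t_v=t$. Order the sequences $\Psi=(\Psi_1,\Psi_2,\ldots)$ lexicographically.

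Merging an idle vertex into its parent preserves~$\Psi$.
Merging any other vertex $v$ into its parent lowers $\Psi_{t_v}$ by one.
It changes $(w,\ep)$ only at the ancestors of~$v$, which have larger~$t$.
So it strictly lowers~$\Psi$.
Order the reduced trees so that $\Psi$ is nondecreasing.
The constructible set $\fU_\Ga$ is then closed under smoothing of nodes, and so it
is open. Its subset $\fZ_\Ga$ is the complement of the preceding open set.

(2) By the argument in (1), a point of $\fM_\Ga$ maps to $\fU_\Ga$ if and only if its
contraction merges only idle vertices. The contraction is then the reduction, up to
an automorphism of~$\Ga$. This gives the first two statements.

It also shows that $\fM^\circ_\Ga$ is a product over the vertices of~$\Ga$.
The factor at $v$ parametrizes curves with $\val(v)$ marked points in which the
component nearest to the root carries the weight $w_v$ and all other components are
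idle. The labels on such a curve are uniquely determined.
If $w_v=0$, the factor is $\oM_{0,\val(v)}$. If $w_v>0$, the weighted component may be
unstable, and the factor is
$$B(\mathbb{G}_a\rtimes\Gm),\qquad B\Gm,\qquad\text{or}\qquad
\oM_{0,\val(v)}\times[\AA^1/\Gm],$$
for $\val(v)=1$, $\val(v)=2$, and $\val(v)\ge3$, respectively.
In each of these three cases, $\psi_v$ is a free polynomial generator.
By Keel's theorem~\cite{Ke}, $R_\Ga$ is both the Chow ring and the cohomology ring
of~$\fM^\circ_\Ga$.

(3) Existence follows from (2) and the excision sequence, by induction on the order.
By~(2), the smooth stacks $\fZ_\Ga$ have no odd cohomology. Inductively, neither do
the~$\fU_\Ga$, and the Gysin sequences of the pairs $(\fU_\Ga,\fZ_\Ga)$ break into
short exact sequences. Thus, the pushforward $H^*(\fZ_\Ga)\to H^*(\fU_\Ga)$ is
injective. Since $A^*(\fZ_\Ga)=H^*(\fZ_\Ga)$, uniqueness follows. \qed

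The coordinates $\langle\xi\rangle_\Ga$ of a boundary stratum decorated with
$\psi$-classes can be computed. Such a class is the pushforward from $\fM_\Ga$, for
a reduced~$\Ga$, of a product of $\psi$-classes and boundary divisors.
The usual genus-zero divisor relations write each factor as an element of $R_\Ga$
plus boundary divisors disjoint from~$\fM^\circ_\Ga$.
The terms involving the latter are decorated strata with later reductions, so the
procedure terminates.

\subsection{The Class of $\fN$}

Let $\Ga$ be reduced. For each vertex~$v$, let $I_v$ be the set of indices $i$ such
that, on a curve with dual tree~$\Ga$, all sections of $L_i$ vanish on the
component~$v$. Equivalently, $i\in I_v$ if $\ep_{v,i}<0$ when $\Ga$ is re-rooted at~$v$.

The universal curve over $\fM_\Ga$ is a union of subcurves~$C_v$.
Let $L_{\Ga,i}\subset L_i$ be the subsheaf of sections that vanish on every $C_v$
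with $i\in I_v$. Put
$$E_\Ga=\bigoplus_iR\varpi_*L_{\Ga,i}.$$
The torus $\Gm^r$ acts on the $i$-th summand with weight~$\lambda_i$.
Let $\fS_\Ga$ be the stack of sections of the sheaves $L_{\Ga,i}$, modulo~$\Gm^r$.
It is finite over~$\fS$. The complex $E_\Ga$ defines its virtual class
$[\fS_\Ga]^\vir$.

\begin{lmm}\label{bundle_lmm}
Over $\fM^\circ_\Ga$, the complex $E_\Ga$ is the vector bundle with fibers
$\bigoplus_iH^0(L_i)$.
\end{lmm}

\pf On a curve with dual tree~$\Ga$, we have $H^0(L_{\Ga,i})=H^0(L_i)$ by the
definition of~$I_v$. The sheaf $L_{\Ga,i}$ is a line bundle on a union of trees of
rational curves. It has a section that is nonzero on every component of this union,
so its $H^1$ vanishes. Thus, $\chi(L_{\Ga,i})=h^0(L_i)$ on such a curve.
Both sides are constant on~$\fM^\circ_\Ga$. The inequalities
$\chi(L_{\Ga,i})\le h^0(L_{\Ga,i})\le h^0(L_i)$ are therefore equalities everywhere
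on~$\fM^\circ_\Ga$. \qed

We view equivariant Euler classes of complexes as Laurent series in
$\lambda_1^{-1},\ldots,\lambda_r^{-1}$. Define
\begin{equation}\label{S_e}
S=\nu_*\prod_{i=1}^r\frac1{\lambda_i+c_1(\Lambda_i)}.
\end{equation}

\begin{prp}\label{rec_prp}
There are classes $P_\Ga\in R_\Ga^{\Aut\,\Ga}[\lambda_1,\ldots,\lambda_r]$ such that
\begin{equation}\label{N_e}
[\fN]=\sum_{\Ga\ \mathrm{reduced}}\frac1{|\Aut\,\Ga|}\,
P_\Ga\cap[\fS_\Ga]^\vir\qquad\text{in }A_*(\fS).
\end{equation}
They are determined by the recursion
\begin{equation}\label{rec_e}
P_\Ga=e\big(E_\Ga|_{\fM_\Ga^\circ}\big)\,
\Big\langle S-\sum_{\Ga'<\Ga}\frac1{|\Aut\,\Ga'|}\,
j_{\Ga'*}\frac{P_{\Ga'}}{e(E_{\Ga'})}\Big\rangle_{\!\Ga}.
\end{equation}
\end{prp}

\pf (1) By Lemma~\ref{bundle_lmm}, the part of $\fS$ over $\fZ_\Ga$ is a vector bundle
modulo~$\Gm^r$. Its Chow group is $R_\Ga^{\Aut\,\Ga}[\lambda]$ by
Lemma~\ref{strat_lmm}(2). Over~$\fU_\Ga$, the class $[\fS_\Ga]^\vir/|\Aut\,\Ga|$
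restricts to the fundamental class of this bundle.
By the excision sequence and induction on the order, every class in $A_*(\fS)$ has the
form of the right-hand side of~\eqref{N_e}. In particular, $[\fN]$ does.

(2) Embed each $L_i$ as a subbundle of a vector bundle $F_i$ that has no $H^1$ on the
fibers. This is possible because the universal curve is projective. The sheaves
$$\cU=\bigoplus_i\varpi_*F_i,\qquad
\mathcal{Q}_\Ga=\bigoplus_i\varpi_*(F_i/L_{\Ga,i})$$
are vector bundles over $\fM$ and $\fM_\Ga$, and
$E_\Ga=[j_\Ga^*\,\cU\to\mathcal{Q}_\Ga]$.
The stack $\fS$ is closed in $[\cU/\Gm^r]$, whose Chow ring is $A^*(\fM)[\lambda]$.
The class $[\fS_\Ga]^\vir$ is the localized Euler class of the tautological section
of $\mathcal{Q}_\Ga$ over~$j_\Ga^*\,\cU$.

Push \eqref{N_e} forward to $[\cU/\Gm^r]$ and divide by $e(\cU)$.
By Lemma~\ref{main_lmm}(1), the left-hand side becomes~$S$. We obtain
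$$S=\sum_\Ga\frac1{|\Aut\,\Ga|}\,j_{\Ga*}\frac{P_\Ga}{e(E_\Ga)}.$$
Now take the $\Ga$-coordinate, which can be read off over~$\fU_\Ga$.
The terms with $\Ga'>\Ga$ vanish there. The term with $\Ga'=\Ga$ contributes
$P_\Ga/e(E_\Ga|_{\fM^\circ_\Ga})$. This is~\eqref{rec_e}. \qed

All terms in \eqref{rec_e} are explicit. The Grothendieck--Riemann--Roch theorem
expresses $e(E_\Ga)$ through decorated strata.
To evaluate~$S$, let $\Ga$ be any tree occurring in~$\fM$, reduced or not.
Subdivide its orthant of edge lengths into unimodular cones $\sigma$ on which
each $\phi_i$ equals a linear function~$\phi_{\sigma,i}$.
Let $\ell_{\sigma,a}$ be the coordinates dual to the generators of~$\sigma$.
By Brion's pushforward formula (\cite[Theorem~2.3]{Br1}, \cite[Proposition~76]{PRSS}),
$S$ is the class of the piecewise polynomial series
$$S_\Ga=\sum_\sigma\frac{\prod_e\ell_e}{\prod_a\ell_{\sigma,a}}
\prod_{i=1}^r\frac1{\lambda_i+\phi_{\sigma,i}},$$
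where the sum runs over the maximal cones.
Let $S'_\Ga$ be the sum of the terms of $S_\Ga$ divisible by $\prod_e\ell_e$, divided
by this product. Then $S=\sum_\Ga j_{\Ga*}S'_\Ga/|\Aut\,\Ga|$, where $\ell_e$ is
replaced by minus the sum of the two $\psi$-classes at~$e$; see \cite[\S6]{HMPPS}.

Comparing dimensions in \eqref{N_e}, we find that $P_\Ga$ is homogeneous of degree
$$\sum_ih^1(L_i)-\#\{\text{edges of }\Ga\}.$$
In particular, it vanishes when this number is negative. The one-vertex tree has
$P_\Ga=1$. As an example, let $r=1$ and let $\Ga$ have one edge and degrees $(2,-2)$.
Near a curve with this dual tree, the cone of sections has the single equation
$\zeta z=0$, where $\zeta$ smooths the node and $z$ is the coefficient of the extra
section. So $P_\Ga=-1$.

\section{Computations}\label{comp_sec}

\subsection{The Final Formula}

We return to the type $\tau$ and the variety~$W$. Let $\Ga$ be a reduced tree.
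For an edge $e=vv'$, put $I_e=I_v\cap I_{v'}$. Let $v(j)$ be the vertex carrying~$x_j$.
Consider the tuples of curve classes $b_v$ on $W_{I_v}$ whose images add up to~$b$
and which satisfy
$$H\cdot b_v=w_v,\qquad D_i\cdot b_v=d_{v,i}+\sum_{v(j)=v}c_{ji}.$$
Let $\oM_\Ga$ be the disjoint union, over these tuples, of the subspaces of
$\prod_v\oM_{0,\val(v)}(W_{I_v},b_v)$ on which the two evaluations at each edge agree.
Its virtual class is the Gysin pullback of the product of the usual virtual classes
along the diagonals of the varieties~$W_{I_e}$. Put
$$\Theta_\Ga=\prod_{j=1}^k\ \prod_{i\notin I_{v(j)}}\ \prod_{a=0}^{c_{ji}-1}
\big(\ev_j^*D_i+a\psi_{x_j}\big).$$

\begin{thm}\label{final_thm}
With $P_\Ga$ given by~\eqref{rec_e} and evaluated at
$\lambda_i=\ev_1^*D_i+c_{1i}\psi_{x_1}$,
\begin{equation}\label{final_e}
n_\tau(Z,\mu)=\frac1{|\Aut\,\tau|}\sum_{\Ga\ \mathrm{reduced}}\frac1{|\Aut\,\Ga|}
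\int_{[\oM_\Ga]^\vir}P_\Ga\,\Theta_\Ga\ \st^*[Z]\prod_{l=1}^N\ev_{k-N+l}^*\hat\mu_l.
\end{equation}
\end{thm}

\pf Pull \eqref{N_e} back by the smooth map~$\Phi$.
By Theorem~\ref{str_thm}, the left-hand side becomes $[\oM_\tau]$.
The class $\lambda_i=c_1(L_i|_{x_1})$ pulls back as stated, by~\eqref{L_e}.
In view of~\eqref{ntau_e}, it remains to show that $\Phi^*[\fS_\Ga]^\vir$ pushes
forward to $\Theta_\Ga\cap[\oM_\Ga]^\vir$.

Define $\fS'_\Ga$ in the same way as $\fS_\Ga$, but with $L_i$ replaced by
$L'_i=L_i(\sum_jc_{ji}x_j)$.
A map to $W$ sends $C_v$ into $W_{I_v}$ exactly when the sections of $L'_i$ with
$i\in I_v$ vanish on~$C_v$. So there is a morphism $\oM_\Ga\to\fS'_\Ga$, and it is
smooth by the proof of Theorem~\ref{str_thm}.

For every~$I$, the map $W_I\to[\AA^{r-|I|}/\Gm^r]$ is smooth and gives the triangle
$$TW(-\log D)|_{W_I}\longrightarrow TW_I\longrightarrow
\Big[\cO^{\oplus r}\to\bigoplus_{i\notin I}\cO(D_i)\Big],$$
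with $\cO^{\oplus r}$ in degree~$-1$.
Take derived global sections at the vertices, with $I=I_v$, and the fiber of the
evaluation maps to the edges, with $I=I_e$. The three terms give the following.
\begin{itemize}
\item The first gives the relative tangent bundle of $\oM_\Ga\to\fS'_\Ga$.
\item The second gives the obstruction theory of $\oM_\Ga$ relative to~$\fM_\Ga$.
\item The third gives the obstruction theory of $\fS'_\Ga$ relative to~$\fM_\Ga$.
\end{itemize}
These are compatible, since they come from a triangle of tangent complexes.
By the functoriality of virtual pullback~\cite{Ma}, $[\oM_\Ga]^\vir$ is the pullback
of $[\fS'_\Ga]^\vir$.

Finally, $\fS_\Ga\subset\fS'_\Ga$ is the zero locus of the restriction map to the
vector bundle
$$\bigoplus_j\bigoplus_{i\notin I_{v(j)}}\varpi_*\big(L'_i|_{c_{ji}x_j}\big),$$
and the two obstruction theories differ by this bundle.
Its Euler class is~$\Theta_\Ga$. \qed

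\noindent{\it Proof of Theorem~\ref{moving_thm} and of parts (1) and (2) of
Theorem~\ref{fixed_thm}:}
Suppose $u$ is separating. Then $\fg\otimes\cO_{\PP^1}\to\pi_*u^*TX$ is generically
surjective, and so $H^1(\Si;u^*TX)=0$.
The separating maps from any $\Si$ thus form a smooth scheme of
dimension~$\delta_\beta$. Hence $\delta(\tau)\le\delta_\beta$ for every open type that
occurs.

The formula for $\cH^\circ_{Z,\beta}(\mu)$ now follows by summing
Proposition~\ref{count_prp} over the open types. If $\cH_{Z,\beta}(\mu)$ is finite,
the same proposition shows that the types with $\delta(\tau)>\delta_\beta$ contribute
no elements, and we sum over all types. The terms are given by
Theorem~\ref{final_thm}.

For Theorem~\ref{fixed_thm}, let $Z$ be the point defined by an ordering of the branch
points of~$\Si$. Then $\cH_{Z,\beta}(\mu)$ is the quotient of $\cH_{\Si,\beta}(\mu)$
by the free action of~$\iota$. The class $[Z]$ does not depend on~$\Si$.
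Computability is proved in the next subsection. \qed

\noindent{\it Remark:}
If $g=2$, every element of a finite set $\cH^\circ_{\Si,\beta}(\mu)$ or
$\cH_{\Si,\beta}(\mu)$ is a simple map. Indeed, suppose $u=u'\circ f$, where
$f\!:\Si\to\Si'$ has degree at least two. Then $\Si'$ has genus at most one.
The maps $u'\circ a\circ f$, for $a\in\Aut(\Si')$ close to the identity, give
infinitely many elements of the same set.

\subsection{Computation of the Genus-Zero Invariants}

The Chow ring of $\oM_{0,a}$ is spanned by boundary strata~\cite{Ke}.
So the splitting axiom turns \eqref{final_e} into a polynomial in genus-zero
descendant invariants of the varieties~$W_I$.
Let $T\subset G$ be a maximal torus.

\begin{prp}\label{loc_prp}
The genus-zero descendant invariants of a smooth projective spherical variety $V$ are
computed by a finite localization sum. Its input consists of the components of the
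fixed loci of $T$ and of its codimension-one subtori, along with their equivariant
normal bundles.
\end{prp}

\pf By \cite[\S7.1]{Br2}, $V^T$ is finite. Moreover, for a subtorus $T'\subset T$ of
codimension one, each component of $V^{T'}$ is a point, $\PP^1$, $\PP^2$, or a rational
ruled surface. Invariant curves need not be isolated, so we localize twice.

Apply the virtual localization formula of~\cite{GP} for~$T$.
Cut each fixed stable map at all nodes, except those that join two non-contracted
components with opposite tangent weights. The pieces are contracted trees and unbroken
chains, in the terminology of~\cite{OP}.
Each fixed component is a finite quotient of a product of spaces $\oM_{0,a}$ and
spaces of chains, and its contribution factors accordingly.
The first kind of factor gives the usual $\psi$-integrals.

The weights along a chain are proportional. So the chain lies in a single component
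$F$ of some~$V^{T'}$. Its moduli space is open and closed in the $T$-fixed locus of
a space of stable maps to~$F$. The fixed part of the obstruction theory is the one
for~$F$. The moving part differs from the one for $F$ by $R\varpi_*h^*N_{F/V}$.

Now $F$ is a toric variety, and we can choose its torus to contain the image of~$T$.
The equivariant $K$-theory of $F$ is generated by line bundles, and these lift to the
larger torus. Hence so does the entire integrand. The larger torus has finitely many
invariant curves in~$F$. A second application of~\cite{GP} evaluates each chain
integral as a finite sum. \qed

\subsection{Grassmannians}

We make the data explicit for the open orbit when $X$ is the Grassmannian of
$a$-planes in $\mathbb{C}^{a+a'}$, with $a\le a'$ and $n=aa'\ge2$.
Let $\beta$ have degree~$d$.

Any two $a$-planes have a common complement. So $X\times X$ is covered by translates
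of $\Hom(\mathbb{C}^a,\mathbb{C}^{a'})^2$, where the orbits are given by the rank of
the difference of the two coordinates.
Let $Y$ be obtained by successively blowing up the strict transforms of the loci of
rank less than~$i$, for $i=1,\ldots,a$. The $i$-th locus has codimension
$n_i=(a-i+1)(a'-i+1)$.

Take the sum and the difference as coordinates. Then $Y$ is locally the product of
$\Hom(\mathbb{C}^a,\mathbb{C}^{a'})$ with the tautological line bundle over the
variety of complete collineations~\cite{Th}. The exchange of the factors acts by $-1$
on this line bundle. Thus, $W=Y/\ZZ_2$ satisfies~(S3), with boundary
$D_1+\ldots+D_a$ and branch divisor~$D_1$. If $a=1$, $W$ is the Hilbert scheme of two
points of~$\PP^n$.

The $i$-th boundary divisor of $Y$ has log discrepancy $n_i$ over $X\times X$.
Hence \eqref{delta_e} becomes
$$\delta(\tau)=(a+a')d+2n+m-\frac n2\,D_1\cdot b-\sum_{i\ge2}n_i\,D_i\cdot b.$$
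The equality $\delta(\tau)=\delta_\beta$ forces $c_j=(1,0,\ldots,0)$ for $j\le2g+2$.
If $a<a'$, it also forces $m=0$. If $a=a'$, it forces every even contact vector to be
$(0,\ldots,0,1)$, and the degree of the determinant gives $m=d-a(g+1)$.
The class $b$ is then determined by~\eqref{type_e}.
So the sum in Theorem~\ref{fixed_thm}(1) has at most one term.

\section{Appendix}

\subsection{Dimension Counts}

We prove part~(3) of Theorem~\ref{fixed_thm}.
Subbundles of bounded degree are used in a similar way by Lehmann, Riedl, and
Tanimoto~\cite{LRT} in their study of non-free curves.

\begin{prp}\label{dim_prp}
Let $X$ be irreducible, and let $B$ be an effective divisor on~$\Si$.
If $d$ is sufficiently large, the general point $u$ of every irreducible component of
the space of degree-$d$ maps $\Si\to X$ satisfies $H^1(\Si;u^*TX(-B))=0$.
\end{prp}

\pf Identify $\fg$ with its dual by the Killing form. The cotangent space at a point
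of $X$ is then the nilradical $\fn$ of the stabilizer~$\fp$.
Since $X$ is irreducible and Hermitian symmetric, $\fn$ is an irreducible
$\fp$-module. Some element of $\fp$ acts on it as the identity.

(1) Suppose the claim fails for components $M_d$, with $d\to\infty$.
By Serre duality, $u^*T^*X$ has a line subbundle of degree at least $2-2g-\deg B$ for
every $u\in M_d$. Let $s$ be the largest integer with the following property: along
a subsequence, $u^*T^*X$ has a subbundle $\fa$ of rank $s$ for general $u\in M_d$,
with degree bounded below independently of~$d$.
We have $1\le s<n$, because $\deg u^*T^*X\to-\infty$.
Below, $K$ denotes various constants independent of~$d$.

(2) The bundles $\fa\subset\fg\otimes\cO_\Si$ have bounded degree. They are thus
parametrized by a scheme of finite type that does not depend on~$d$.
Fixing $\fa$ therefore shows that a general $u\in M_d$ lies in a family of maps $u'$
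such that $\fa_x\subset\fn_{u'(x)}$ for all~$x$, of dimension at least
$$\dim M_d-K\ge\deg u^*TX-K.$$
A tangent vector $t\in H^0(u^*TX)$ to this family satisfies $[t(x),\fa_x]\subset\fn$.
Since $\fn$ is orthogonal to~$\fp$, the vector $t(x)$ annihilates $[\fp,\fa_x]$.

(3) Let $E\subset u^*TX$ be the saturation of the subsheaf generated by these tangent
vectors. It is generically generated by its sections, so $h^0(E)\le\deg E+n$.
Hence $\deg E\ge\deg u^*TX-K$, and the annihilator $E^\perp\subset u^*T^*X$ has degree
at least~$-K$. By~(2), the general fiber of $E^\perp$ contains $[\fp,\fa_x]$.
This space strictly contains~$\fa_x$, because $\fn$ is irreducible and $0<s<n$.
So $E^\perp$ has rank greater than~$s$, contrary to the choice of~$s$. \qed

Apply the proposition to each factor of~$X$, with $B=x+\iota x$ and $x\ne\iota x$.
If the degrees are large, every component of the space of maps of class $\beta$ has
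dimension~$\delta_\beta$. Moreover, evaluation at $(x,\iota x)$ is a submersion to
$X\times X$ at its general point. So the maps that are not separating form a family of
dimension less than~$\delta_\beta$. By Kleiman's theorem, none of them meets all the
constraints. This completes the proof of Theorem~\ref{fixed_thm}.

\end{document}
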